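\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Ah}{{\mathcal A}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Dh}{{\mathcal D}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\au}{\approx_{\mathrm{au}}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inv}{\mathrm{Inv}}

\newcounter{number}[section]
\renewcommand{\thenumber}{\arabic{section}.\arabic{number}}
\newcommand{\bn}{\par\medskip\refstepcounter{number}\noindent\thenumber\ }
\newcommand{\en}{\par}
\newenvironment{ntheorem}{\noindent{\sc Theorem:}\ \itshape}{}
\newenvironment{nlemma}{\noindent{\sc Lemma:}\ \itshape}{}
\newenvironment{nprop}{\noindent{\sc Proposition:}\ \itshape}{}
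\newenvironment{ndefn}{\noindent{\sc Definition:}\ \itshape}{}
\newenvironment{nnotation}{\noindent{\sc Notation:}\ }{}
\newenvironment{nremarks}{\noindent{\sc Remarks:}\ }{}
\newenvironment{nproof}{\par\smallskip\noindent{\sc Proof:}\ }%
{\mbox{}\hfill\rule[-.2ex]{.25em}{1.8ex}}

\begin{document}

\title[Localization via a half flip]{{\sc Localization at the Jiang--Su algebra\\
via a half flip}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Winter's localization theorem says that an isomorphism between the Elliott
invariants of two $\Zh$-stable $C^{*}$-algebras comes from an isomorphism of the
algebras whenever it can be lifted along a generalized dimension drop interval
$Z_{\fp,\fq}$. We give a short proof.

An explicit unitary over the unit square shows that the lift, restricted to the
first algebra, is invariant under a half flip up to approximate unitary
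equivalence. The textbook form of Elliott's intertwining argument turns this into
an isomorphism, and evaluation at the two endpoints identifies its invariant. The
argument uses no inductive limit decomposition of $\Zh$. It needs neither
simplicity nor nuclearity, and $\fp$ and $\fq$ need not be of infinite type.
\end{abstract}

\maketitle

\section{Introduction}

Elliott's program asks how far a simple nuclear $C^{*}$-algebra is determined by
its $K$-theory and its traces, see \cite{Ror:encyc}. Tensoring with the Jiang--Su
algebra $\Zh$ changes neither the $K$-groups nor the traces, so one aims at
classification up to $\Zh$-stability. Tensoring with a UHF algebra loses more
information, but it creates many projections and so makes classification easier.

In \cite[Theorem~7.1]{W}, Winter showed how to return from the second setting to
the first. Let $\fp$ and $\fq$ be relatively prime. Suppose that an isomorphism
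between the invariants of $A$ and $B$ is realized after tensoring with $M_{\fp}$
and after tensoring with $M_{\fq}$, and that a path of unitaries joins the two
realizations to an isomorphism
\[
\varphi: A \otimes Z_{\fp,\fq} \to B \otimes Z_{\fp,\fq}.
\]
Then it is also realized after tensoring with $\Zh$. This theorem underlies the
classification results of \cite{Lin} and \cite{GLN}. The later approach of
\cite{CGSTW} avoids it, but assumes the UCT. Schafhauser \cite{Scha} has an
isomorphism theorem without the UCT, which rests on the classification of
embeddings developed in \cite{CGSTW}.

Winter's proof writes $\Zh$ as a generalized inductive limit of copies of
$Z_{\fp,\fq}$ along specially prepared completely positive maps. This uses
$\Zh$-stability of $Z_{\fp,\fq}$, weak semiprojectivity of dimension drop
intervals and uniqueness of standard embeddings into $\Zh$. He then shows that
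$\varphi$ is approximately compatible with the connecting maps, builds an
intertwining of the two systems by induction, and follows the invariant through
the construction (\cite[Sections~3--5 and 7]{W}).

In the present note all of this is replaced by a single relation. Put
$E:=Z_{\fp,\fq}$, and let $\alpha:A \to B \otimes E$ and $\beta: B \to A \otimes E$
be the restrictions of $\varphi$ and $\varphi^{-1}$. There are two ways to regard
$\alpha$ as a map into $B \otimes E \otimes E$, and we show that they are
approximately unitarily equivalent:
\begin{equation}
\label{half-flip}
\alpha^{[1]} \au \alpha^{[2]}.
\end{equation}
Applying $\varphi^{-1} \otimes \id_{E}$ to \eqref{half-flip} shows that $\alpha$
and $\beta$ are mutually inverse, up to approximate unitary equivalence and up to
factors of $E$, which $\Zh$ absorbs. This gives the isomorphism. Evaluating the
last factor in \eqref{half-flip} at $0$ and at $1$ gives its invariant.

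The ingredients have a history. The use of the unitaries $u_{t}u_{s}^{*}$ over the
square is Winter's, and an approximate form of \eqref{half-flip} occurs as an
intermediate estimate in the proof of \cite[Lemma~4.3]{W}. There it is derived
from \cite[Proposition~3.3(ii)]{W}, whose proof is omitted. The approximately
inner half flip of $\Zh$ is due to Jiang and Su \cite[Proposition~8.3]{JS}. The
work closest to ours in technique is that of Schemaitat \cite{Sche}, who proves
anew that $\Zh$ is strongly self-absorbing by means of unitarily suspended
endomorphisms of $Z_{\fp,\fq}$ and paths of flips cut off near the endpoints. We
claim no novelty for half flips in that setting, where $B=\C$. The use of
coprimality in $K$-theory is as in \cite[Proposition~5.2]{W}, where it is
attributed to R{\o}rdam. Our contribution is the closed formula \eqref{W-formula},
which yields \eqref{half-flip} directly, and the observation that the whole
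theorem follows from \eqref{half-flip} in a few lines. No result of \cite{W} is
used.

Section~1 lists the known facts we need, and Section~2 fixes the meaning of
localization. Section~3 contains the explicit unitary. In Section~4 we deduce
\eqref{half-flip} and construct the isomorphism. In Section~5 we compute its
invariant and obtain the localization theorem.

\section{The Jiang--Su algebra}

We collect our conventions and the results that will be quoted.

\bn
\begin{nnotation}
All $C^{*}$-algebras are separable and unital, all $*$-homomorphisms are unital,
and tensor products are minimal. We write $\varphi \au \psi$ if there are
unitaries $u_{k}$ with $\ad(u_{k}) \circ \varphi \to \psi$ pointwise in norm. This
equivalence relation is preserved by composing with $*$-homomorphisms on either
side and by tensoring with identity maps. Equivalent maps agree on $K$-theory and
on traces. For $\varphi:A \to B$, the map $x \mapsto \varphi(x) \otimes \be_{C}$
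is denoted by $\varphi \otimes \be_{C}$.

For natural or supernatural numbers $\fp$ and $\fq$, and for any $B$, we put
\[
Z_{\fp,\fq} := \{ f \in \Ch([0,1],M_{\fp} \otimes M_{\fq}) \mid
f(0) \in M_{\fp} \otimes \be,\ f(1) \in \be \otimes M_{\fq}\}
\]
and regard $B \otimes Z_{\fp,\fq}$ as the algebra of continuous functions
$[0,1] \to B \otimes M_{\fp} \otimes M_{\fq}$ with the corresponding boundary
conditions.
\end{nnotation}
\en

\bn
\label{Z-facts}
Parts (i) and (ii) below are from \cite{JS} (see Section~2, Theorem~7.6 and
Section~8 there). Part (iii) is \cite[Proposition~3.3]{RW}, which extends
\cite[Proposition~2.2]{Ror:Z}.

\begin{ntheorem}
{\rm (i)} $\Zh$ has a unique tracial state, and
$(\id_{A} \otimes \be_{\Zh})_{*}: K_{*}(A) \to K_{*}(A \otimes \Zh)$ is a group
isomorphism for every $A$.

{\rm (ii)} There is an isomorphism $\mu: \Zh \otimes \Zh \to \Zh$, and every unital
endomorphism of $\Zh$ is approximately unitarily equivalent to $\id_{\Zh}$.

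{\rm (iii)} If $\fp$ and $\fq$ are relatively prime, there is a unital embedding
$\iota: Z_{\fp,\fq} \to \Zh$.
\end{ntheorem}

By (ii), $\mu \circ (\id_{\Zh} \otimes \be_{\Zh}) \au \id_{\Zh}$. Hence for a
$\Zh$-stable algebra $A = A_{0} \otimes \Zh$ the isomorphism
$\nu_{A}:= \id_{A_{0}} \otimes \mu^{-1}: A \to A \otimes \Zh$ satisfies
\begin{equation}
\label{nu}
\nu_{A} \au \id_{A} \otimes \be_{\Zh}.
\end{equation}
\en

\bn
\label{intertwining}
We use Elliott's intertwining argument in its standard form, see
\cite[Corollary~2.3.4]{Ror:encyc} or \cite[Proposition~9.7]{CGSTW}.

\begin{ntheorem}
If $\Phi_{0}:C \to D$ and $\Psi_{0}: D \to C$ satisfy
$\Psi_{0} \circ \Phi_{0} \au \id_{C}$ and $\Phi_{0} \circ \Psi_{0} \au \id_{D}$,
then there is an isomorphism $\Phi:C \to D$ with $\Phi \au \Phi_{0}$.
\end{ntheorem}
\en

\section{The localized Elliott conjecture}

The notions in this section are those of \cite{W}.

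\bn
The Elliott invariant $\Inv(A)$ consists of the preordered group $K_{0}(A)$ with
the class of the unit, the group $K_{1}(A)$, the tracial state space $T(A)$, and
the pairing of $T(A)$ with $K_{0}(A)$. An isomorphism
$\Lambda=(\lambda,\Delta): \Inv(A) \to \Inv(B)$ consists of an isomorphism
$\lambda: K_{*}(A) \to K_{*}(B)$ respecting order and unit and an affine
homeomorphism $\Delta: T(B) \to T(A)$, compatible with the pairings. A map
$\varphi:A \to B$ \emph{induces} $(\lambda,\Delta)$ if $\varphi_{*}=\lambda$ and
$\tau \circ \varphi = \Delta(\tau)$ for all $\tau \in T(B)$.

Let $\Dh$ be a UHF algebra or $\Zh$. Since $\Dh$ has a unique tracial state
$\tau_{\Dh}$, every tracial state on $B \otimes \Dh$ is of the form
$\tau \otimes \tau_{\Dh}$. We write $\Lambda_{\Dh}=(\lambda_{\Dh},\Delta_{\Dh})$,
where $\lambda_{\Dh}$ is $\lambda \otimes \id$ under the identification
$K_{*}(A \otimes \Dh) \cong K_{*}(A) \otimes K_{0}(\Dh)$, and $\Delta_{\Dh}$ is
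given by the second of the formulas
\begin{equation}
\label{Lambda-D}
\lambda_{\Dh} \circ (\id_{A} \otimes \be_{\Dh})_{*}
= (\id_{B} \otimes \be_{\Dh})_{*} \circ \lambda, \qquad
\Delta_{\Dh}(\tau \otimes \tau_{\Dh}) = \Delta(\tau) \otimes \tau_{\Dh}.
\end{equation}
These two formulas are all we shall use about $\Lambda_{\Dh}$.
\en

\bn
\label{d-suspended}
\begin{ndefn}
A $\Ch([0,1])$-isomorphism
$\varphi: A \otimes Z_{\fp,\fq} \to B \otimes Z_{\fp,\fq}$ is unitarily suspended
if it has the form $\varphi(f)(t)=\varphi_{t}(f(t))$ with
\[
\varphi_{t} =
\begin{cases}
\ad(u_{t}) \circ \sigma & \text{for } 0 \le t < t_{1},\\
\varrho & \text{for } t_{1} \le t \le 1.
\end{cases}
\]
Here $0<t_{1} \le 1$, and $(u_{t})_{t \in [0,t_{1})}$ is a continuous path of
unitaries in $B \otimes M_{\fp} \otimes M_{\fq}$ with $u_{0}=\be$. The maps
$\sigma$ and $\varrho$ are obtained from $*$-homomorphisms
\[
\sigma_{\fp}: A \otimes M_{\fp} \to B \otimes M_{\fp}, \qquad
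\varrho_{\fq}: A \otimes M_{\fq} \to B \otimes M_{\fq}
\]
by tensoring with the identity of the missing factor.

An isomorphism $\Lambda: \Inv(A) \to \Inv(B)$ can be lifted along $Z_{\fp,\fq}$ if
there is such a $\varphi$ for which $\sigma_{\fp}$ induces $\Lambda_{M_{\fp}}$ and
$\varrho_{\fq}$ induces $\Lambda_{M_{\fq}}$.
\end{ndefn}

These are \cite[Definitions~4.2 and 4.7]{W}; a path given only on $[t_{0},t_{1})$
is extended by $\be$ to the left. Being fibre maps of a $\Ch([0,1])$-isomorphism,
$\sigma_{\fp}$ and $\varrho_{\fq}$ are isomorphisms. Moreover $\varphi^{-1}$ is
again unitarily suspended, because
\[
(\ad(u_{t}) \circ \sigma)^{-1} = \ad(\sigma^{-1}(u_{t}^{*})) \circ \sigma^{-1}.
\]
\en

\bn
\label{d-localized}
\begin{ndefn}
A class of $C^{*}$-algebras satisfies {\rm (EC)} if every isomorphism between the
invariants of two of its members is induced by an isomorphism of the algebras. A
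class $\Ah$ satisfies the Elliott conjecture localized at $\Zh$ if its
$\Zh$-stable members satisfy {\rm (EC)}.
\end{ndefn}

This is the sense in which \cite[Theorem~7.1]{W} is proved, as the first sentence
of that proof specifies. In \cite[Definition~2.6]{W} the condition is phrased for
the class $\{A \otimes \Zh \mid A \in \Ah\}$. The two formulations agree when
$\Ah$ is closed under tensoring with $\Zh$; for other classes see
\ref{final-remarks}(i).
\en

\section{Flips over dimension drop intervals}

In this section we write down the unitary on which the proof rests.

\bn
\begin{nnotation}
For $C^{*}$-algebras $B$ and $E$, we denote by $f \mapsto f^{[1]}$ and
$f \mapsto f^{[2]}$ the embeddings $B \otimes E \to B \otimes E \otimes E$ given by
\[
(y \otimes e)^{[1]} := y \otimes e \otimes \be, \qquad
(y \otimes e)^{[2]} := y \otimes \be \otimes e.
\]
If $\alpha$ is a map into $B \otimes E$, then $\alpha^{[i]}(x):=\alpha(x)^{[i]}$.
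\end{nnotation}
\en

\bn
\label{flip-lemma}
\begin{nlemma}
Let $m,n \in \N$ and $0<\delta<\frac{1}{2}$. Let
$w:[0,1]^{2} \to B \otimes M_{m} \otimes M_{n}$ be a continuous unitary-valued
function which equals $\be$ on $[0,\delta]^{2} \cup [1-\delta,1]^{2}$. Then there
is a unitary $W \in B \otimes Z_{m,n} \otimes Z_{m,n}$ such that
\[
\|W f^{[1]} W^{*} - f^{[2]}\| = \max_{s,t} \|w(s,t)f(s)w(s,t)^{*} - f(t)\|
\]
for every $f \in B \otimes Z_{m,n}$ which is constant on $[0,\delta]$ and on
$[1-\delta,1]$.
\end{nlemma}

\begin{nproof}
Let $P_{1},P_{2}$ be copies of $M_{m}$ and let $Q_{1},Q_{2}$ be copies of $M_{n}$.
We say that an element of
\[
N:= B \otimes (P_{1} \otimes Q_{1}) \otimes (P_{2} \otimes Q_{2})
\]
\emph{avoids} one of the five factors if it lies in the tensor product of the
other four. Then $B \otimes Z_{m,n} \otimes Z_{m,n}$ consists of the continuous
$N$-valued functions of $(s,t) \in [0,1]^{2}$ which avoid $Q_{1}$ for $s=0$,
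$P_{1}$ for $s=1$, $Q_{2}$ for $t=0$, and $P_{2}$ for $t=1$. In this picture
$f^{[1]}(s,t)=f(s)^{[1]}$ and $f^{[2]}(s,t)=f(t)^{[2]}$.

Let $F \in P_{1} \otimes P_{2}$ and $G \in Q_{1} \otimes Q_{2}$ be the self-adjoint
unitaries implementing the flips, and put
\[
F_{r}:= \exp(\pi i r (\be - F)/2), \qquad
G_{r}:= \exp(\pi i r (\be - G)/2) \qquad (r \in \R).
\]
These are commuting one-parameter unitary groups in $N$ with $F_{1}=F$ and
$G_{1}=G$. Choose a continuous function $a:[0,1] \to [0,1]$ with $a=0$ on
$[0,1-\delta]$ and $a(1)=1$, and let $b(t):=a(1-t)$. Define
\[
U(s) := F_{a(s)} \, G_{b(s)}, \qquad
V(s,t) := F_{1-a(t)(1-a(s))} \, G_{1-b(t)(1-b(s))}
\]
and
\begin{equation}
\label{W-formula}
W(s,t) := V(s,t) \, w(s,t)^{[1]} \, U(s)^{*}.
\end{equation}

On the four edges of the square we have
\begin{align*}
W(0,t) &= F_{1-a(t)} \cdot G \, w(0,t)^{[1]} \, G, && \text{which avoids } Q_{1},\\
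W(1,t) &= G_{1-b(t)} \cdot F \, w(1,t)^{[1]} \, F, && \text{which avoids } P_{1},\\
W(s,0) &= F \, w(s,0)^{[1]} \, F_{a(s)}^{*}, && \text{which avoids } Q_{2},\\
W(s,1) &= G \, w(s,1)^{[1]} \, G_{b(s)}^{*}, && \text{which avoids } P_{2}.
\end{align*}
The first two lines follow by substitution. In the third, $G_{b(s)}$ cancels
against $G_{b(s)}^{*}$ because, for each $s$, either $b(s)=0$ or $w(s,0)=\be$. In
the fourth, $F_{a(s)}$ cancels because either $a(s)=0$ or $w(s,1)=\be$. Thus $W$
is a unitary in $B \otimes Z_{m,n} \otimes Z_{m,n}$.

Now let $f$ be as in the statement. If $a(t) \neq 0$, then
$f(t)=f(1) \in B \otimes \be \otimes M_{n}$, and if $b(t) \neq 0$, then
$f(t)=f(0) \in B \otimes M_{m} \otimes \be$. Therefore $f(t)^{[1]}$ commutes with
$F_{r a(t)}$ and $G_{r b(t)}$ for all $t \in [0,1]$ and $r \in \R$. It follows that
$U(s)$ commutes with $f(s)^{[1]}$, and that
\[
V(s,t) f(t)^{[1]} V(s,t)^{*} = FG \, f(t)^{[1]} \, (FG)^{*} = f(t)^{[2]}.
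\]
Hence the value of $W f^{[1]} W^{*} - f^{[2]}$ at $(s,t)$ is
\[
V(s,t) \, \big(w(s,t)f(s)w(s,t)^{*} - f(t)\big)^{[1]} \, V(s,t)^{*},
\]
and the lemma follows on taking norms.
\end{nproof}
\en

\section{An approximate intertwining}

Throughout this section $E:=Z_{\fp,\fq}$, and $\varphi:A \otimes E \to B \otimes E$
is a unitarily suspended $\Ch([0,1])$-isomorphism, with the notation of
\ref{d-suspended}. We put
\[
\alpha := \varphi \circ (\id_{A} \otimes \be_{E}): A \to B \otimes E, \qquad
\beta := \varphi^{-1} \circ (\id_{B} \otimes \be_{E}): B \to A \otimes E.
\]

\bn
\label{p-half-flip}
\begin{nprop}
We have $\alpha^{[1]} \au \alpha^{[2]}$ as maps $A \to B \otimes E \otimes E$.
\end{nprop}

\begin{nproof}
For $x \in A$, the continuous function $\alpha(x)$ is constant on $[t_{1},1]$ and
satisfies
\begin{equation}
\label{transport}
\ad(u_{t}u_{s}^{*})(\alpha(x)(s)) = \alpha(x)(t) \qquad (s,t \in [0,t_{1})).
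\end{equation}
Let $\Fh \subset A$ be a finite set of contractions and let $\varepsilon>0$. Write
$M_{\fp}$ and $M_{\fq}$ as closures of increasing unions of matrix algebras
$M_{m}$ and $M_{n}$. For large $m$ and $n$ there are functions
$f_{x} \in B \otimes Z_{m,n}$, constant near $0$ and near $1$, with
\[
\|f_{x} - \alpha(x)\|<\varepsilon \qquad (x \in \Fh).
\]
For $0<\delta<t_{1}/2$, let $r:[0,1] \to [\delta,t_{1}-\delta]$ be the nearest
point retraction. Choose $\delta$ so small that each $f_{x}$ is constant on
$[0,\delta]$ and on $[1-\delta,1]$, and that
\begin{equation}
\label{retract}
\|f_{x}(t) - \alpha(x)(r(t))\| < 2\varepsilon \qquad (x \in \Fh,\ t \in [0,1]).
\end{equation}
This is possible since $\alpha(x)$ is uniformly continuous and constant on
$[t_{1},1]$. After enlarging $m$ and $n$, we find a unitary
$v \in \Ch([\delta,t_{1}-\delta], B \otimes M_{m} \otimes M_{n})$ with
$\|v_{t}-u_{t}\|<\varepsilon$ for all $t \in [\delta,t_{1}-\delta]$. Put
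\[
w(s,t) := v_{r(t)} v_{r(s)}^{*}.
\]
As $r$ is constant on $[0,\delta]$ and on $[1-\delta,1]$, Lemma~\ref{flip-lemma}
applies to $w$. Since $\|w(s,t) - u_{r(t)}u_{r(s)}^{*}\|<2\varepsilon$, we get from
\eqref{transport} and \eqref{retract} that
\[
\|w(s,t)f_{x}(s)w(s,t)^{*} - f_{x}(t)\|
\le 2\varepsilon + 4\varepsilon + 2\varepsilon
\]
for all $s,t$. The unitary $W$ of the lemma therefore satisfies
$\|W\alpha(x)^{[1]}W^{*} - \alpha(x)^{[2]}\| \le 10\varepsilon$ for $x \in \Fh$.
\end{nproof}
\en

\bn
\label{p-isomorphism}
\begin{nprop}
For any unital embedding $\iota:E \to \Zh$ there is an isomorphism
$\Phi: A \otimes \Zh \to B \otimes \Zh$ with
\[
\Phi \circ (\id_{A} \otimes \be_{\Zh}) \au (\id_{B} \otimes \iota) \circ \alpha.
\]
\end{nprop}

\begin{nproof}
Composing both sides of \ref{p-half-flip} with $\varphi^{-1} \otimes \id_{E}$ gives
\begin{equation}
\label{inverse}
\id_{A} \otimes \be_{E} \otimes \be_{E} \au (\beta \otimes \id_{E}) \circ \alpha.
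\end{equation}
Let $j := \mu \circ (\iota \otimes \id_{\Zh}): E \otimes \Zh \to \Zh$ and define
\begin{align*}
\Phi_{0} &:= (\id_{B} \otimes j) \circ (\alpha \otimes \id_{\Zh}):
A \otimes \Zh \to B \otimes \Zh,\\
\Psi_{0} &:= (\id_{A} \otimes j) \circ (\beta \otimes \id_{\Zh}):
B \otimes \Zh \to A \otimes \Zh.
\end{align*}
With $k := j \circ (\id_{E} \otimes j): E \otimes E \otimes \Zh \to \Zh$ we have
\[
\Psi_{0} \circ \Phi_{0} = (\id_{A} \otimes k) \circ
\big( ((\beta \otimes \id_{E}) \circ \alpha) \otimes \id_{\Zh} \big)
\au \id_{A} \otimes \theta
\]
by \eqref{inverse}, where $\theta(z):=k(\be_{E} \otimes \be_{E} \otimes z)$. Now
$\theta$ is a unital endomorphism of $\Zh$, so
$\Psi_{0} \circ \Phi_{0} \au \id_{A \otimes \Zh}$ by \ref{Z-facts}(ii). Since
$\varphi^{-1}$ is unitarily suspended as well, the same argument gives
$\Phi_{0} \circ \Psi_{0} \au \id_{B \otimes \Zh}$. By \ref{intertwining} there is
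an isomorphism $\Phi \au \Phi_{0}$. Finally,
$j \circ (\id_{E} \otimes \be_{\Zh}) \au \iota$ by \ref{Z-facts}(ii), whence
$\Phi_{0} \circ (\id_{A} \otimes \be_{\Zh}) \au (\id_{B} \otimes \iota) \circ \alpha$.
\end{nproof}
\en

\section{Localizing at $\Zh$}

It remains to identify the invariant of $\Phi$, and for this we use
\ref{p-half-flip} once more.

\bn
\label{p-invariant}
\begin{nprop}
Let $\fp$ and $\fq$ be relatively prime, and suppose that
$\Lambda=(\lambda,\Delta):\Inv(A) \to \Inv(B)$ can be lifted along $Z_{\fp,\fq}$.
Then there is an isomorphism $\Phi: A \otimes \Zh \to B \otimes \Zh$ inducing
$\Lambda_{\Zh}$.
\end{nprop}

\begin{nproof}
Let $\varphi$ lift $\Lambda$, choose $\iota$ by \ref{Z-facts}(iii), and let
$\alpha$ and $\Phi$ be as in Section~4. Put
$\gamma:=(\id_{B} \otimes \iota) \circ \alpha$, so that
$\Phi \circ (\id_{A} \otimes \be_{\Zh}) \au \gamma$. By \ref{Z-facts}(i) and
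\eqref{Lambda-D}, it suffices to show that
\begin{equation}
\label{goal}
\gamma_{*} = (\id_{B} \otimes \be_{\Zh})_{*} \circ \lambda
\quad \text{and} \quad
(\tau \otimes \tau_{\Zh}) \circ \gamma = \Delta(\tau) \quad (\tau \in T(B)).
\end{equation}
Let $\ev_{0}:E \to M_{\fp}$ be evaluation at $0$. Composing both sides of
\ref{p-half-flip} with $\id_{B} \otimes \iota \otimes \ev_{0}$, we obtain
\begin{equation}
\label{endpoint}
\gamma \otimes \be_{M_{\fp}} \au
(\id_{B} \otimes \be_{\Zh} \otimes \id_{M_{\fp}}) \circ \sigma_{\fp} \circ
(\id_{A} \otimes \be_{M_{\fp}})
\end{equation}
as maps $A \to B \otimes \Zh \otimes M_{\fp}$. Recall that $\sigma_{\fp}$ induces
$\Lambda_{M_{\fp}}$. Applying $\tau \otimes \tau_{\Zh} \otimes \tau_{M_{\fp}}$ to
\eqref{endpoint} and using \eqref{Lambda-D} gives the second half of \eqref{goal}.

For the first half, let $g \in K_{*}(A)$ and consider
\[
d := \gamma_{*}(g) - (\id_{B} \otimes \be_{\Zh})_{*}(\lambda(g))
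\in K_{*}(B \otimes \Zh).
\]
By \eqref{endpoint} and \eqref{Lambda-D}, the image of $d$ in
$K_{*}(B \otimes \Zh \otimes M_{\fp})$ is zero. By continuity of $K$-theory, $d$
already vanishes in $K_{*}(B \otimes \Zh \otimes M_{m})$ for some natural number
$m$ dividing $\fp$; this means that $md=0$. Evaluating at $1$ instead, and using
$\varrho_{\fq}$, we find in the same way that $nd=0$ for some $n$ dividing $\fq$.
As $m$ and $n$ are relatively prime, $d=0$.
\end{nproof}
\en

\bn
\label{main-result}
We arrive at \cite[Theorem~7.1]{W}.

\begin{ntheorem}
Let $\Ah$ be a class of separable, simple, unital, nuclear $C^{*}$-algebras.
Assume that every isomorphism $\Lambda: \Inv(A) \to \Inv(B)$ with $A,B \in \Ah$
can be lifted along $Z_{\fp,\fq}$ for some relatively prime supernatural numbers
$\fp$ and $\fq$, which may depend on $\Lambda$. Then the Elliott conjecture
localized at $\Zh$ holds for $\Ah$.

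More precisely, for every such $\Lambda$ there is an isomorphism
$A \otimes \Zh \to B \otimes \Zh$ inducing $\Lambda_{\Zh}$. If $A$ and $B$ are
$\Zh$-stable, there is an isomorphism $A \to B$ inducing $\Lambda$.
\end{ntheorem}

\begin{nproof}
Proposition~\ref{p-invariant} provides an isomorphism $\Phi$ inducing
$\Lambda_{\Zh}$. If $A$ and $B$ are $\Zh$-stable, then
$\nu_{B}^{-1} \circ \Phi \circ \nu_{A}:A \to B$ induces $\Lambda$, by \eqref{nu}
and \eqref{Lambda-D}.
\end{nproof}
\en

\bn
\label{final-remarks}
\begin{nremarks}
(i) Under the hypothesis of the theorem, the class
$\{A \otimes \Zh \mid A \in \Ah\}$ satisfies (EC) if $\Ah$ is closed under
tensoring with $\Zh$. It also does so if the members of $\Ah$ have weakly
unperforated $K_{0}$-groups. Indeed, $\id_{A} \otimes \be_{\Zh}$ then induces an
isomorphism of invariants by \cite[Theorem~1]{GJS}, so every isomorphism
$\Inv(A \otimes \Zh) \to \Inv(B \otimes \Zh)$ is of the form $\Lambda_{\Zh}$.

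Without a proviso of this kind, the hypothesis need not relate the algebras at
all. If $K_{0}(A)$ is not weakly unperforated, and $B$ is $\Zh$-stable with
$\Inv(B) \cong \Inv(A \otimes \Zh)$, then there is no isomorphism
$\Inv(A) \to \Inv(B)$ to be lifted. Neither \cite{W} nor this note proves anything
about such a pair. Our proof never uses the order on $K_{0}$, so no proviso is
needed if the order is omitted from the invariant in the hypothesis.

(ii) If $A$ is $\Zh$-stable, then $\Phi \circ \nu_{A}$ is an isomorphism
$A \to B \otimes \Zh$ which is approximately unitarily equivalent to
$(\id_{B} \otimes \iota) \circ \varphi \circ (\id_{A} \otimes \be_{E})$. So
\ref{p-isomorphism} also contains \cite[Proposition~4.5]{W}, with an arbitrary
unital embedding $\iota$ in place of the standard one.

(iii) Simplicity and nuclearity were not used, and $\fp$ and $\fq$ may be any
relatively prime natural or supernatural numbers.
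\end{nremarks}
\en

\begin{thebibliography}{99}

\bibitem{CGSTW}
J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis and S.~White,
\emph{Classifying $*$-homomorphisms I: Unital simple nuclear $C^{*}$-algebras},
arXiv:2307.06480.

\bibitem{GJS}
G.~Gong, X.~Jiang and H.~Su,
\emph{Obstructions to $\Zh$-stability for unital simple $C^{*}$-algebras},
Canad. Math. Bull. \textbf{43} (2000), 418--426.

\bibitem{GLN}
G.~Gong, H.~Lin and Z.~Niu,
\emph{Classification of finite simple amenable $\Zh$-stable $C^{*}$-algebras},
arXiv:1501.00135.

\bibitem{JS}
X.~Jiang and H.~Su,
\emph{On a simple unital projectionless $C^{*}$-algebra},
Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{Lin}
H.~Lin,
\emph{Asymptotic unitary equivalence and classification of simple amenable
$C^{*}$-algebras}, Invent. Math. \textbf{183} (2011), 385--450.

\bibitem{Ror:encyc}
M.~R{\o}rdam,
\emph{Classification of nuclear, simple $C^{*}$-algebras},
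Encyclopaedia Math. Sci., vol.~126, Springer, Berlin, 2002, pp.~1--145.

\bibitem{Ror:Z}
M.~R{\o}rdam,
\emph{The stable and the real rank of $\Zh$-absorbing $C^{*}$-algebras},
Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{RW}
M.~R{\o}rdam and W.~Winter,
\emph{The Jiang--Su algebra revisited},
J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem{Scha}
C.~Schafhauser,
\emph{$KK$-rigidity of simple nuclear $C^{*}$-algebras}, arXiv:2408.02745.

\bibitem{Sche}
A.~Schemaitat,
\emph{The Jiang--Su algebra is strongly self-absorbing revisited},
arXiv:1910.08383.

\bibitem{W}
W.~Winter,
\emph{Localizing the Elliott conjecture at strongly self-absorbing
$C^{*}$-algebras}, J. Reine Angew. Math. \textbf{692} (2014), 193--231.
Our references are to the preprint arXiv:0708.0283.

\end{thebibliography}

\end{document}
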